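\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\node}[1]{\langle #1\rangle}
\newcommand{\Prop}{\mathtt{Prop}}
\newcommand{\Type}{\mathtt{Type}}
\newcommand{\nat}{\mathtt{nat}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\PI}{\mathsf{Pi}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\fix}[2]{\mathsf{fix}\,#1\,\{#2\}}
\newcommand{\lett}[2]{\mathsf{let}\ #1\ \mathsf{in}\ #2}
\newcommand{\WF}{\mathcal{WF}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\Gamma}
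\newcommand{\bs}{\backslash}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lh}{\mathit{lh}}
\newcommand{\rn}[1]{\textup{(\textit{#1})}}

\title{A short soundness proof for the proof-irrelevant model of CC\\
with predicative induction and guarded recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lee and Werner interpreted the Calculus of Constructions (CC) with cumulative
universes, mutual inductive families, guarded recursion and judgmental equality
in ZF with countably many inaccessible cardinals. We give a short proof of their
soundness theorem, and hence of consistency, after making explicit some side
conditions that their presentation leaves open. Every raw term receives a value.
Inductive types and recursive functions are specified by their unfolding
equations, and both kinds of equation are solved by induction on set-theoretic
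rank. The proof uses no rule sets, no reduction of terms and no axiom of choice.
\end{abstract}

\section{Introduction}

\subsection*{Informal motivation}
Reading types as sets should be the easy way to see that a type theory is
consistent. For CC with universes, propositions become truth values and
universes become inaccessible levels of the cumulative hierarchy
(cf.\ \cite{werner}). Miquel and Werner \cite{miwe} showed that even this takes
care, especially when $\Prop$ is a subtype of $\Type_0$. Lee and Werner
\cite{lw} dealt with that inclusion by combining judgmental equality with
Aczel's trace encoding of functions \cite{aczel}. Their main result
\cite[Theorem 4.4]{lw} is the soundness of the resulting model for a calculus
close to that of Coq, with case analysis and guarded fixpoints.

The difficult part of their construction concerns induction and recursion.
Following Dybjer \cite{dybjer}, they attach a rule set to each inductive
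declaration and another to each fixpoint. To write down the second one, they
reduce the body of the fixpoint and collect its recursive calls
\cite[Appendix D]{lw}. Timany and Sozeau \cite{ts} observed that this appears to
presuppose normalization, and they replaced fixpoints by eliminators in their
own model. Barras \cite{barras,barras-hab} keeps fixpoints, but ensures
termination by size annotations. In this paper we keep the guarded fixpoints,
and we show that their recursive calls never have to be located.

\subsection*{Overview of the work}
The proof rests on three observations.
\begin{enumerate}[(1)]
\item The interpretation can be total and independent of contexts. It then needs
no size function and no proofs of definedness. We take this idea from Barras
\cite{barras}.
\item An inductive type can be defined as the union of all small families $Y$
with $Y\subseteq\Phi(Y)$, where $\Phi$ applies the constructors once. By
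Foundation, an element of this union is determined by its truncations at finite
depths. This shows that the union lies in the right universe, with no closure
ordinal to compute. The ideas behind this step come from coalgebra: finite
approximation of trees \cite{barr}, and the description of the initial algebra
as the final well-founded coalgebra \cite{amms}.
\item The guard condition of \cite{lw}, which is Paulin-Mohring's version
\cite{paulin} of that of Gim\'enez \cite{gimenez}, is itself a typing judgment.
We prove soundness for two valuations at once. Soundness of the guard then says
that the body of a fixpoint depends only on the values of the function at
arguments of lower rank, and ordinary well-founded recursion applies. The second
valuation costs little, since the congruence rules of equality require the same
calculations. Pairs of valuations are also used for sized types in
\cite{barras-hab}.
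\end{enumerate}

Section \ref{s:cc} presents the calculus, and Remark \ref{r:reading} lists the
points at which we have to fix a reading of \cite{lw} or correct it.
Section \ref{s:model} defines the interpretation and solves the two unfolding
equations. Section \ref{s:sound} proves soundness and consistency. Only
elementary set theory is assumed.

\section{The calculus with judgmental equality}\label{s:cc}

\subsection{Syntax}
The \emph{sorts} $s$ are $\Prop$ and $\Type_i$ for $i\in\mathbb N$. Terms are
taken up to renaming of bound variables, and substitution $t[x\bs u]$ avoids
capture. Bound variables, and variables that a rule adds to a context, are
always fresh. The length of a sequence $\vec t$ is $\lh(\vec t\,)$.

\begin{defi}[Terms and blocks]\label{d:terms}
Terms are given by
\[
t::=x\mid s\mid \Pi x{:}t.\,t\mid\lambda x{:}t.\,t\mid t\,t\mid\lett{x:=t}{t}
\mid\case(t,t,\vec t\,)\mid\D\cdot d\mid\D\cdot c\mid\fix{f_j}{R}.
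\]
Here $R$ is a list of definitions $f_i/k_i:A_i:=t_i$, which binds $\vec f$ in
$\vec t$. A \emph{block} $\D=\mathsf{Ind}_n\{\Delta_I:=\Delta_C\}$ binds a
nonempty list $\Delta_I$ of inductive types $d_i:A_i$ and a list $\Delta_C$ of
constructors $c:T_c$, where
\[
A_i=\Pi\vec x{:}\vec B_i.\,\Type_{\ell_i},\qquad
T_c=\Pi\vec p{:}\vec P.\,\Pi\vec v{:}\vec V_c.\,d_i\,\vec p\,\vec w_c .
\]
We call $c$ a constructor of the $d_i$ in which $T_c$ ends. Each telescope
$\vec x:\vec B_i$ begins with the $n$ \emph{parameters} $\vec p:\vec P$. An
argument $v_m$ is \emph{recursive} if its type has the form
$\Pi\vec u{:}\vec H.\,d_{i'}\,\vec r$. Blocks must be \emph{strictly positive}:
each $d_i$ occurs only in the head positions just displayed, with
$\lh(\vec B_i)$ arguments, and recursive arguments do not occur in $\vec V_c$ or
$\vec w_c$. Constructor names occur in none of these types.
\end{defi}

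\begin{defi}[Constraints and contexts]
A \emph{constraint} $\xi$ or $\eta$ is $\epsilon$, ${=}z$ or ${<}z$, where $z$
is a variable. We put ${<}\epsilon:=\epsilon$, and ${<}\xi:={<}z$ if $\xi$ is
${=}z$ or ${<}z$. \emph{Constrained types} and \emph{contexts} are given by
\[
S::=A\mid\Pi x{:}^{\xi}A.\,S,\qquad\quad
\G::=[\,]\mid\G,x:^{\xi}S\mid\G,x:=t:A\mid\G,\D,
\]
where $A$ and $t$ are terms. The constraint $\epsilon$ is omitted, so that
$\Pi x{:}^\epsilon A.\,B$ is the term $\Pi x{:}A.\,B$. A constrained type that is
not a term is called \emph{proper}.
\end{defi}

\subsection{Typing rules}
We present ordinary and constrained typing \cite[Figures 1--4]{lw} as one
system. Its judgments are
\[
\WF(\G),\qquad\G\vdash M:^\xi S,\qquad\G\vdash M=M':^\xi S,\qquad
\G\vdash A\prec B .
\]
A judgment is \emph{ordinary} if all its constraints are $\epsilon$. The
subjects $M,M'$ are terms, except that the product rules also form proper types
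and equate two proper types. The structural rules apply to such judgments as
well.

\subsection*{Contexts and atomic terms}
\begin{gather*}
\WF([\,])\qquad
\frac{\G\vdash S:s}{\WF(\G,x:^\xi S)}\qquad
\frac{\G\vdash t:A}{\WF(\G,x:=t:A)}\tag*{\rn{wf}}\\[1ex]
\frac{(\G\vdash A_i:s_i)_i\qquad
(\G,\Delta_I,\vec p:\vec P\vdash
\Pi\vec v{:}\vec V_c.\,d_i\,\vec p\,\vec w_c:\Type_{\ell_i})_c}
{\WF(\G,\D)}\tag*{\rn{ind-wf}}\\[1ex]
\frac{\WF(\G)}{\G\vdash\Prop:\Type_i}\qquad
\frac{\WF(\G)\quad i<j}{\G\vdash\Type_i:\Type_j}\tag*{\rn{ax}}\\[1ex]
\frac{\WF(\G)\quad(x:^\xi S)\in\G}{\G\vdash x:^\xi S}\qquad
\frac{\WF(\G)\quad(x:=t:A)\in\G}{\G\vdash x:A}\tag*{\rn{var}}\\[1ex]
\frac{\WF(\G)\quad\D\in\G}{\G\vdash\D\cdot d_i:A_i}\qquad
\frac{\WF(\G)\quad\D\in\G}{\G\vdash\D\cdot c:T_c[\vec d\,\bs\D\cdot\vec d\,]}
\tag*{\rn{ind}}
\end{gather*}
In \rn{ind-wf}, the premise for $c$ may also be
$\G,\Delta_I\vdash T_c:\Type_{\ell_i}$. That is the form printed in \cite{lw},
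while the form above is the one needed for the trees and forests of that paper.
We admit both.

\subsection*{Compound terms}
Each of the next six displays stands for two rules: the \emph{equality rule}
shown, and the \emph{typing rule} obtained by deleting the right-hand side of
every judgmental equation.
\begin{gather*}
\frac{\G\vdash A=A':s_1\qquad\G,x:^\xi A\vdash S=S':s_2}
{\G\vdash\Pi x{:}^\xi A.\,S=\Pi x{:}^\xi A'.\,S':s_3}\tag*{$(\Pi)$}\\[1ex]
\frac{\G\vdash A=A':s\qquad\G,x:^\xi A\vdash M=M':^\eta S}
{\G\vdash\lambda x{:}A.\,M=\lambda x{:}A'.\,M':^\eta\Pi x{:}^\xi A.\,S}
\tag*{$(\lambda)$}\\[1ex]
\frac{\G\vdash M=M':^\eta\Pi x{:}^\xi A.\,S\qquad\G\vdash N=N':^\xi A}
{\G\vdash M\,N=M'\,N':^\eta S[x\bs N]}\tag*{\rn{app}}\\[1ex]
\frac{\G\vdash t=t':A\qquad\G,x:=t:A\vdash M=M':B}
{\G\vdash(\lett{x:=t}{M})=(\lett{x:=t'}{M'}):B[x\bs t]}\tag*{\rn{let}}\\[1ex]
\frac{\G\vdash e=e':^\xi d_i\,\vec q\,\vec u\qquad
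\bigl(\G\vdash h_k=h'_k:^\eta
\Pi(\vec v{:}\vec V_{c_k})^{<\xi}.\,Q\,\vec w_{c_k}\,(c_k\,\vec q\,\vec v)\bigr)_k}
{\G\vdash\case(e,Q,\vec h)=\case(e',Q',\vec h'):^\eta Q\,\vec u\,e}
\tag*{\rn{case}}\\[1ex]
\frac{(\G\vdash A_i=A'_i:s_i)_i\qquad(\G,\vec f:\vec A\vdash t_i=t'_i:A_i)_i
\qquad\mathcal F(\G,R)}
{\G\vdash\fix{f_j}{R}=\fix{f_j}{R'}:A_j}\tag*{\rn{fix}}
\end{gather*}

\noindent$(\Pi)$: Either $s_2=s_3=\Prop$, or
$(s_1,s_2,s_3)=(\Type_i,\Type_j,\Type_k)$ with $i,j\le k$.\medskip

\noindent\rn{case}: The type $d_i$ belongs to a block $\D\in\G$ and is fully
applied, and $c_1,c_2,\dots$ are its constructors. Names declared in $\D$ carry
the prefix $\D\cdot$, and $\vec q$ is substituted for $\vec p$ in $\vec V_{c_k}$
and $\vec w_{c_k}$. Each binder of $(\vec v{:}\vec V_{c_k})^{<\xi}$ carries
${<}\xi$ or $\epsilon$; any choice is allowed.\medskip

\noindent\rn{fix}: The list $R'$ consists of the definitions
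$f_i/k_i:A'_i:=t'_i$. The \emph{guard condition} $\mathcal F(\G,R)$ requires,
for each $i$, that
\begin{equation}\label{e:shape}
A_i=\Pi\vec y{:}\vec Y_i.\,\Pi z{:}I_i.\,T_i,\qquad
t_i=\lambda\vec y{:}\vec Y_i.\,\lambda z{:}I_i.\,M_i,
\end{equation}
where $\lh(\vec y)=k_i$ and $I_i$ is a fully applied inductive type
$(\D\cdot d)\,\vec u$, and that
\begin{equation}\label{e:guard}
\G,\ \vec y:\vec Y_i,\ z:^{=z}I_i,\ \vec f:\vec A^{\,<z}\ \vdash\ M_i:T_i .
\end{equation}
Here $A_j^{<z}$ is $A_j$, with fresh bound variables and with the constraint
${<}z$ on the binder of type $I_j$. The judgments \eqref{e:guard} count as
premises of the rule.

\subsection*{Judgmental equality and cumulativity}
In the \emph{structural rules}, $\Theta$ stands for $M$ or for $M=N$.
\begin{gather*}
\frac{\G\vdash M:^\xi S}{\G\vdash M=M:^\xi S}\qquad
\frac{\G\vdash M=N:^\xi S}{\G\vdash N=M:^\xi S}\qquad
\frac{\G\vdash M=N:^\xi S\quad\G\vdash N=P:^\xi S}{\G\vdash M=P:^\xi S}\\[1ex]
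\frac{\G\vdash\Theta:^\xi S\quad\G\vdash S=S':s}{\G\vdash\Theta:^\xi S'}\ \rn{conv}
\qquad
\frac{\G\vdash\Theta:^\xi A\quad\G\vdash A\prec B}{\G\vdash\Theta:^\xi B}\ \rn{cum}
\\[1ex]
\frac{\G\vdash\Theta:^\xi S}{\G\vdash\Theta:S}\ \rn{forget}
\end{gather*}
There are five \emph{computation rules}.
\begin{itemize}
\item[$(\beta)$] From $\G,x:A\vdash M:B$ and $\G\vdash N:A$, infer
$\G\vdash(\lambda x{:}A.\,M)\,N=M[x\bs N]:B[x\bs N]$.
\item[$(\delta)$] From $\WF(\G)$ and $(x:=t:A)\in\G$, infer $\G\vdash x=t:A$.
\item[$(\zeta)$] From the premises of the typing rule \rn{let}, infer
$\G\vdash(\lett{x:=t}{M})=M[x\bs t]:B[x\bs t]$.
\item[$(\iota_1)$] From the premises of the typing rule \rn{case}, where $e$ is
$c_k\,\vec q\,\vec a$, infer $\G\vdash\case(e,Q,\vec h)=h_k\,\vec a:Q\,\vec u\,e$.
\item[$(\iota_2)$] From the premises of the typing rule \rn{fix}, and typings in
$\G$ of terms $\vec a$ at the successive types of the telescope
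$\vec y:\vec Y_j,z:I_j$, infer
\[
\G\vdash(\fix{f_j}{R})\,\vec a=t_j[\vec f\,\bs\fix{\vec f}{R}]\,\vec a
:T_j[\vec y,z\bs\vec a].
\]
\end{itemize}
Finally, $\prec$ is generated from $\Prop\prec\Type_0$ and
$\Type_i\prec\Type_{i+1}$ by transitivity, weakening of the context, replacement
of either side $M$ by $N$ when $\G\vdash M=N:s$, and the rule
\[
\frac{\G\vdash A=A':s\qquad\G,x:A\vdash B\prec B'}
{\G\vdash\Pi x{:}A.\,B\prec\Pi x{:}A'.\,B'}\,.
\]

\begin{lem}\label{l:ctx}
A derivation of $\WF(\G)$, or of a typing or an equation in $\G$, contains a
derivation of $\WF(\G_0)$ for every initial segment $\G_0$ of $\G$.
\end{lem}
\begin{proof}
By induction. A rule concluding a typing or an equation in $\G$ has a premise of
one of these three kinds whose context begins with $\G$. A rule that adds an
entry to $\G$ has a typing in $\G$ as a premise.
\end{proof}

\begin{rem}[Comparison with the original presentation]\label{r:reading}
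We have dropped premises that the proof never uses, such as the typing of $Q$,
and we do not record constraints on $\lambda$-binders. The first premise of the
typing rules $(\lambda)$ and \rn{let} is supplied by Lemma \ref{l:ctx}, whose
proof also applies to the rules of \cite{lw}. None of this loses a derivable
judgment. The next four points fix the meaning of the theorem, and we make no
claim about other readings.
\begin{enumerate}[(1)]
\item \emph{Blocks.} Arities are explicit products, and no $d_i$ occurs in
$\vec w_c$, as the construction in \cite[Appendix C]{lw} assumes. That later
types do not mention recursive arguments is not stated there. It is part of the
scheme of \cite{dybjer}, on which that construction is based, and of the scheme
of \cite{ts}.

\item \emph{The guard.} We take the term $T_i$ in \eqref{e:guard}, which
\cite{lw} leaves unspecified, to be the declared result type, as in
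\eqref{e:shape}. Any proof that uses only the truth of the premises of \rn{fix}
in the model needs this, including that of \cite{lw}. Indeed, put
$\bot:=\Pi x{:}\Prop.\,x$. Then
$f:\nat\to\bot\vdash\lambda z{:}\nat.\,\mathtt O:\nat\to\bot$ is vacuously true,
and $\mathtt O$ passes the guard at type $\nat$. For the same reason, the guard
of a nested fixpoint retains the constraints already present in $\G$.

\item \emph{Proper types do not occur inside terms.} This reflects the
requirement in \cite{lw} that each recursive call be applied to a smaller
argument. If they could occur there, the theorem would be false. In the context
$g:\Pi X{:}\Type_0.\,X\to\nat$, the definition
$f:=\lambda z{:}\nat.\,\mathtt S\,(g\,(\nat\to\nat)\,f)$ would pass the guard,
by annotating $\nat\to\nat$ as $\Pi v{:}^{<z}\nat.\,\nat$. But some value of $g$
acts on $\nat\to\nat$ by evaluation at $\mathtt O$, and then
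$f\,\mathtt O=\mathtt S\,(f\,\mathtt O)$.

\item \emph{The lowest universe.} In \cite{lw}, $\Type_0$ denotes $\V_\omega$,
which does not have the infinite set $\sem\nat$ as an element. As in \cite{ts},
we start from an uncountable inaccessible. The set-theoretic hypothesis is
unchanged.
\end{enumerate}
\end{rem}

\section{Construction of the model}\label{s:model}

\subsection{Background}
We work in ZF, and write $\V_\alpha$ for the cumulative hierarchy and $\rk$ for
rank. Assume that $\kappa_0<\kappa_1<\cdots$ are inaccessible, and put
$\U_i:=\V_{\kappa_i}$. Inaccessibility means that $\kappa_i$ is an uncountable
cardinal and that every function from an element of $\U_i$ into $\U_i$ belongs
to $\U_i$. (Under choice this is the usual notion.) So $\U_i$ is transitive,
contains $\omega$, and is closed under subsets, pairs, unions, products of
families, and images of functions into $\U_i$. We have $0=\varnothing$ and
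$1=\{0\}$. Ordered pairs are Kuratowski pairs, and $(\vec a;e)$ abbreviates
$(a_1,(a_2,\dots(a_n,e)\dots))$, which is $e$ when $n=0$.

\begin{defi}[Traces \cite{aczel}]
For a set $u$, a function $g$ on a set $A$ of $n$-tuples, and sets $B_{\vec a}$
indexed by $A$, put
\begin{gather*}
\app(u,\vec a):=\{e\mid(\vec a;e)\in u\},\qquad
\lam(g):=\{(\vec a;e)\mid\vec a\in A,\ e\in g(\vec a)\},\\
\PI_{\vec a\in A}B_{\vec a}:=
\{\lam(g)\mid g\in\textstyle\prod_{\vec a\in A}B_{\vec a}\}.
\end{gather*}
\end{defi}

We call $\lam(g)$ the \emph{trace} of $g$. The set $\app(\lam(g),\vec a)$ is
$g(\vec a)$ for $\vec a\in A$, and is empty for every other $n$-tuple. Iterating
the operations for $n=1$ yields those for general $n$. The set $\PI_{a\in A}B_a$
is monotone in the $B_a$, and it lies in $\U_i$ if $A$ and all $B_a$ do. It is a
subset of $1$ if all $B_a$ are, because the constant function $0$ has trace $0$.

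Constructors will return \emph{nodes}
\[
\node{k,\vec a}:=\{\{\varnothing,(k,\vec a)\}\},
\]
where $k\in\mathbb N$ and $\vec a$ is a finite sequence. A node determines $k$
and $\vec a$, and its rank exceeds that of each $a_m$. Its only element contains
$\varnothing$, and so is not an ordered pair. This keeps nodes apart from
traces. Some such precaution is natural, since guards of the present kind are
known to fail when an inductive type is identified with a function type
\cite{lists}.

A \emph{valuation} $\rho$ is a function from the countable set of variables into
some $\U_m$. We write $\rho[\vec x\mapsto\vec a]$, or just $\rho[\vec a]$, for
an updated valuation. A barred letter such as $\bar v$ denotes values for the
variables $\vec v$.

\begin{defi}[Meaning of constraints]\label{d:constr}
Let $L_\alpha$ be the class of all $(\vec a;e)$ with $e\in\V_\alpha$ and $\vec a$
any finite sequence, possibly empty. With $\alpha:=\rk\rho(z)$, put
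\[
\sem\epsilon_\rho:=\text{the class of all sets},\quad
\sem{{=}z}_\rho:=\{u\mid u\subseteq L_\alpha\},\quad
\sem{{<}z}_\rho:=\{u\mid u\subseteq L_{\bigcup\alpha}\}.
\]
\end{defi}

\begin{lem}\label{l:constr}\hfill
\begin{enumerate}[\upshape(1)]
\item If $u\in\sem\xi_\rho$, then $\app(u,a)\in\sem\xi_\rho$. If all values of
$g$ lie in $\sem\xi_\rho$, then so does $\lam(g)$.
\item If $\node{k,\vec a}\in\sem\xi_\rho$, then every $a_m$ lies in
$\sem{{<}\xi}_\rho$.
\item We have $\rho(z)\in\sem{{=}z}_\rho$. If $\rho(z)$ is a node, then every
node in $\sem{{<}z}_\rho$ has lower rank than $\rho(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\V_\beta$ is transitive, $(a,e)\in L_\beta$ iff $e\in L_\beta$. This
gives (1). Every set of rank at most $\beta$ is a subset of $L_\beta$.
Conversely, a node that is a subset of $L_\beta$ has rank at most $\beta$,
because its element is not a pair. In (2), with $\xi\ne\epsilon$, it follows
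that $\rk a_m<\alpha$, so $\rk a_m\le\bigcup\alpha$. For (3), note that the rank
of a node is a successor, so that $\bigcup\alpha<\alpha$.
\end{proof}

\subsection{Interpretation of raw terms}
For a sequence of terms, $\sem{\vec t\,}_\rho$ is the sequence of their values.
For a telescope, $\sem{\vec x:\vec A}_\rho$ is the set of tuples $\vec a$ such
that $a_m\in\sem{A_m}_{\rho[a_1,\dots,a_{m-1}]}$ for every $m$. Inclusions and
unions of tuples of sets are taken componentwise.

\begin{defi}\label{d:int}
The set $\sem t_\rho$ is defined by structural recursion on $t$:
\begin{gather*}
\sem x_\rho:=\rho(x),\qquad\sem\Prop_\rho:=\{0,1\},\qquad
\sem{\Type_i}_\rho:=\U_i,\\
\sem{\Pi x{:}A.\,B}_\rho:=\PI_{a\in\sem A_\rho}\sem B_{\rho[a]},\qquad
\sem{\lambda x{:}A.\,M}_\rho:=\lam(a\in\sem A_\rho\mapsto\sem M_{\rho[a]}),\\
\sem{M\,N}_\rho:=\app(\sem M_\rho,\sem N_\rho),\qquad
\sem{\lett{x:=t}{M}}_\rho:=\sem M_{\rho[x\mapsto\sem t_\rho]},\\
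\sem{\case(e,Q,\vec h)}_\rho:=
\begin{cases}
\app(\sem{h_k}_\rho,\vec a)&\text{if }\sem e_\rho=\node{k,\vec a}
\text{ and }1\le k\le\lh(\vec h),\\
\varnothing&\text{otherwise.}
\end{cases}
\end{gather*}
Given a block $\D$ and a tuple $Y$ of values for $\vec d$, put
$\mathrm{Arg}_c(Y):=\sem{\vec p:\vec P,\vec v:\vec V_c}_{\rho[\vec d\mapsto Y]}$
and
\begin{align*}
\Phi(Y)_i&:=\bigl\{(\bar p,\sem{\vec w_c}_{\rho[\bar p,\bar v]};\node{k,\bar v})
\bigm| c\text{ is the $k$th constructor of }d_i,\
(\bar p,\bar v)\in\mathrm{Arg}_c(Y)\bigr\},\\
X&:=\textstyle\bigcup\{Y\in\sem{\Delta_I}_\rho\mid Y\subseteq\Phi(Y)\}.
\end{align*}
Then, for the $k$th constructor $c$ of $d_i$,
\[
\sem{\D\cdot d_i}_\rho:=X_i,\qquad
\sem{\D\cdot c}_\rho:=
\lam\bigl((\bar p,\bar v)\in\mathrm{Arg}_c(X)\mapsto\node{k,\bar v}\bigr).
\]
A \emph{solution} of $R$ at $\rho$ is a tuple $G\in\sem{\vec f:\vec A}_\rho$
with $G_i=\sem{t_i}_{\rho[\vec f\mapsto G]}$ for all $i$. We put
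\[
\sem{\fix{f_j}{R}}_\rho:=
\textstyle\bigcup\{G_j\mid G\text{ is a solution of $R$ at }\rho\}.
\]
\end{defi}

If $\rho$ takes its values in $\U_m$, and $m$ exceeds the index of every sort in
$t$, then every set formed by these clauses lies in $\U_m$. So the updates are
again valuations, and the definition is an ordinary recursion in ZF. Note also
that, at any valuation, the value of a fully applied inductive type is a set of
nodes.

\begin{lem}[Substitutivity]\label{l:subst}
The set $\sem t_\rho$ depends only on the values of $\rho$ at the free variables
of $t$, and
$\sem{t[\vec x\bs\vec u]}_\rho=\sem t_{\rho[\vec x\mapsto\sem{\vec u}_\rho]}$.
\end{lem}
\begin{proof}
By induction on $t$. Both claims hold for variables. Every other clause uses
$\rho$ only through the values of proper subterms, at $\rho$ updated on bound
variables. These variables are fresh for $\vec x$ and $\vec u$, so the two
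updates commute. Substitution also preserves the shape of a block.
\end{proof}

We use this lemma without further mention.

\subsection{Interpretation of inductive types}
Fix $\D$ and $\rho$, and let
$J:=\{(i,\bar x)\mid\bar x\in\sem{\vec x:\vec B_i}_\rho\}$. A \emph{family} is a
tuple $Y$ such that each $Y_i$ consists of elements $(\bar x;e)$ with
$(i,\bar x)\in J$. For $j=(i,\bar x)$, its \emph{fibre} is
$Y(j):=\app(Y_i,\bar x)$, and we put $\U(j):=\U_{\ell_i}$. A family is
\emph{small} if $Y(j)\in\U(j)$ for all $j\in J$. The small families are exactly
the elements of $\sem{\Delta_I}_\rho$.

\begin{lem}\label{l:ind}
The operator $\Phi$ is monotone. If it maps small families to small families,
then $X$ is small and $X=\Phi(X)$.
\end{lem}
\begin{proof}
By strict positivity, membership of $\node{k,\bar v}$ in $\Phi(Y)(j)$ amounts to
two conditions. The first concerns only $j$, $k$ and the non-recursive entries
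of $\bar v$. The second says that each recursive entry, of type
$\Pi\vec u{:}\vec H.\,d_{i'}\,\vec r$, is the trace of a function sending each
$\bar u\in\sem{\vec u:\vec H}$ into the fibre $Y(i',\sem{\vec r\,})$. We call
the values of these functions the \emph{children} of the node. They have lower
rank than the node. Their positions, and the indices of their fibres, are
determined by $j$, $k$ and the non-recursive entries. Hence $\Phi$ is monotone.
Moreover, a fibrewise map $\theta:Y\to Y'$ induces a fibrewise map
$\Phi\theta:\Phi(Y)\to\Phi(Y')$, which applies $\theta$ to the children.

By monotonicity, $X\subseteq\Phi(X)$. Let $E$ be the small family whose fibres
are all $\{0\}$. Define \emph{truncations} $\theta_n:X\to\Phi^n(E)$ as follows:
$\theta_0$ is constant, and $\theta_{n+1}$ is the restriction of $\Phi\theta_n$
to $X$. We claim that
\[
e,e'\in X(j)\ \text{ and }\ \theta_n(e)=\theta_n(e')\text{ for all }n
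\qquad\text{imply}\qquad e=e'.
\]
We argue by induction on $\rk e$, for all $j$ and $e'$ at once. From
$\theta_1(e)=\theta_1(e')$, the two nodes have the same constructor and the same
non-recursive entries. From $\theta_{n+1}(e)=\theta_{n+1}(e')$, corresponding
children have the same image under $\theta_n$. This holds for every $n$, so
corresponding children are equal by the induction hypothesis. Thus $e=e'$.

So $X(j)$ is the image of a subset of $\prod_{n\in\omega}\Phi^n(E)(j)$. This
product belongs to $\U(j)$, because every $\Phi^n(E)$ is small. Also
$X(j)\subseteq\U(j)$, since $X$ is a union of small families. Therefore
$X(j)\in\U(j)$, and $X$ is small. Now $\Phi(X)$ is small as well, and
$\Phi(X)\subseteq\Phi(\Phi(X))$. The definition of $X$ gives
$\Phi(X)\subseteq X$.
\end{proof}

\begin{exa}[Natural numbers]
For $\nat$, we have $\Phi(Y)=\{\node1\}\cup\{\node{2,a}\mid a\in Y\}$. By
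Foundation, a set $Y\subseteq\Phi(Y)$ contains only the numerals
$\node1,\node{2,\node1},\dots$, and $X$ is the set of all of them. The map
$\theta_n$ cuts a numeral off at depth $n$.
\end{exa}

\subsection{Interpretation of guarded recursion}
Fix $\rho$ and a list $R$ of the shape \eqref{e:shape}. A \emph{call} is a
triple $\nu=(i,\bar y,\bar z)$ with
$(\bar y,\bar z)\in\sem{\vec y:\vec Y_i,z:I_i}_\rho$. For an arbitrary tuple $G$
of values for $\vec f$, put
\[
|\nu|:=\rk\bar z,\quad
C(\nu):=\sem{T_i}_{\rho[\bar y,\bar z]},\quad
G(\nu):=\app(G_i,\bar y,\bar z),\quad
\Psi(G,\nu):=\sem{M_i}_{\rho[\bar y,\bar z,G]}.
\]

\begin{lem}\label{l:rec}
Suppose that, for every call $\nu$ and all $G$ and $H$,
\begin{equation}\label{e:local}
\bigl(G(\mu)=H(\mu)\in C(\mu)\text{ whenever }|\mu|<|\nu|\bigr)
\ \Longrightarrow\ \Psi(G,\nu)=\Psi(H,\nu)\in C(\nu).
\end{equation}
Then $R$ has exactly one solution at $\rho$.
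\end{lem}
\begin{proof}
Taking traces identifies $\prod_\nu C(\nu)$ with $\sem{\vec f:\vec A}_\rho$. An
element $G$ of the latter set is a solution iff $G(\nu)=\Psi(G,\nu)$ for all
$\nu$. So any two solutions agree, by \eqref{e:local} and induction on $|\nu|$.

For existence, define $g(\nu):=\Psi(G^{|\nu|},\nu)$ by recursion on $|\nu|$,
where $G^\alpha$ is the tuple of traces of $g$ restricted to the calls $\mu$
with $|\mu|<\alpha$. (All these sets lie in a single $\U_m$.) Induction and
\eqref{e:local}, with $G=H=G^{|\nu|}$, give $g(\nu)\in C(\nu)$. Let $H$ be the
tuple of traces of $g$. Then \eqref{e:local} gives
$H(\nu)=\Psi(G^{|\nu|},\nu)=\Psi(H,\nu)$.
\end{proof}

\begin{rem}
Up to the coding of nodes, this is the model intended in \cite{lw}. The clauses
for terms other than blocks and fixpoints are the same. If $\Phi(Y)\subseteq Y$,
then $X\subseteq Y$ by induction on the rank of nodes, so in Lemma \ref{l:ind}
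the family $X$ is the least one closed under the constructors. In
Lemma \ref{l:rec}, a fixpoint denotes the only function of its type that
satisfies its defining equations.
\end{rem}

\section{Soundness of the model}\label{s:sound}

It remains to derive the hypotheses of Lemmas \ref{l:ind} and \ref{l:rec} from
the typing rules. One point needs preparation. The indices $\vec w_c$ of a
constructor must lie in the domain of $d_i$. This does not follow merely from
$\sem{d_i\,\vec p\,\vec w_c}$ belonging to a universe, since an application
outside the domain yields $\varnothing$. The next definition keeps track of the
domain.

\begin{defi}
A set $B$ \emph{accepts} a sequence $\vec a$ if
$(a_1,\dots,a_m;\varnothing)\in\bigcup B$ for some $m$ with
$0\le m\le\lh(\vec a)$. We write $B\sqsubseteq B'$ if
$\varnothing\in B\subseteq B'$ and the two sets accept the same sequences.
\end{defi}

\begin{lem}\label{l:acc}
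The value of a sort accepts every sequence. A nonempty set $\PI_{a\in A}B_a$
accepts exactly the sequences $a,\vec b$ such that $a\in A$ and $B_a$ accepts
$\vec b$.
\end{lem}
\begin{proof}
We have $\varnothing\in1\in\sem s$. A function in a nonempty product can be
altered at any one point, so
$\bigcup\PI_{a\in A}B_a=\{(a,e)\mid a\in A,\ e\in\bigcup B_a\}$.
\end{proof}

\begin{defi}[Validity]
Let $K$ be one of the classes of Definition \ref{d:constr}. The partial
equivalence relation $u\approx^K_{S,\rho}u'$ is defined by recursion on $S$:
\begin{itemize}
\item if $S$ is a term, it means $u=u'\in\sem S_\rho\cap K$;
\item if $S=\Pi x{:}^\xi A.\,S_0$ is proper, it means
$\app(u,a)\approx^K_{S_0,\rho[a]}\app(u',a)$ for all
$a\in\sem A_\rho\cap\sem\xi_\rho$.
\end{itemize}
We write $\approx^\eta_{S,\rho}$ when $K=\sem\eta_\rho$. A pair of valuations
\emph{satisfies} $\G$, written $(\rho,\rho')\models\G$, if
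\begin{itemize}
\item $\rho(x)\approx^\xi_{S,\rho}\rho'(x)$ for each $(x:^\xi S)\in\G$,
\item $\rho(x)=\rho'(x)=\sem t_\rho\in\sem A_\rho$ for each $(x:=t:A)\in\G$, and
\item $\rho$ and $\rho'$ agree on the free variables of each block in $\G$.
\end{itemize}
This implies $(\rho,\rho)\models\G$, which we abbreviate to $\rho\models\G$.
A judgment is \emph{valid} under the following conditions, where $M,M'$ are
terms and $S_1,S_2$ are proper:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\G\vdash M:^\eta S&\sem M_\rho\approx^\eta_{S,\rho}\sem M_{\rho'}
&\text{for all }(\rho,\rho')\models\G,\\[.6ex]
\G\vdash M=M':^\eta S&\sem M_\rho\approx^\eta_{S,\rho}\sem{M'}_{\rho}
&\text{for all }\rho\models\G,\\[.6ex]
\G\vdash A\prec B&\sem A_\rho\sqsubseteq\sem B_\rho
&\text{for all }\rho\models\G,\\[.6ex]
\G\vdash S_1=S_2:A&{\approx^K_{S_1,\rho}}\text{ equals }{\approx^K_{S_2,\rho}}
&\text{for all }\rho\models\G\text{ and all }K.
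\end{array}
\]
The judgments $\WF(\G)$ and $\G\vdash S_1:A$ are always valid.
\end{defi}

Substitutivity extends to $\approx$ by induction on $S$, since a substituted
variable never occurs in a constraint. Also, for
$a\in\sem A_\rho\cap\sem\xi_\rho$,
\begin{equation}\label{e:app}
u\approx^K_{\Pi x:^\xi A.S,\ \rho}u'\quad\Longrightarrow\quad
\app(u,a)\approx^K_{S,\rho[a]}\app(u',a).
\end{equation}
For a proper product this is the definition. For a term it follows from the
definition of $\PI$ and Lemma \ref{l:constr}(1).

\begin{lem}\label{l:block}
Suppose that all judgments in some derivation of $\WF(\G,\D)$ are valid, and
let $\rho\models\G$. Then $\Phi$ maps small families to small families.
\end{lem}
\begin{proof}
Let $Y$ be small. Since $\Phi$ is monotone, we may enlarge $Y$ so that
$1\in Y(j)$ for all $j\in J$. Let $c$ be a constructor of $d_i$, and write
$\vec t$ for $\vec p,\vec w_c$.

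\emph{The indices lie in $J$.} Let $(\bar p,\bar v)\in\mathrm{Arg}_c(Y)$. Then
$\sigma:=\rho[Y,\bar p,\bar v]$ satisfies
$\G':=\G,\Delta_I,\vec p:\vec P,\vec v:\vec V_c$. A typing is concluded either
by the rule for the outermost form of its subject, or by \rn{conv}, \rn{cum} or
\rn{forget}. So the derivation of the premise for $c$ contains a judgment
$\G'\vdash d_i\,\vec t:s$. Above it lies a branch of judgments
$\G'\vdash d_i\,t_1\cdots t_m:B$ that ends in \rn{var} with $d_i:A_i$. All types
on this branch are terms, because $A_i$ is one.

We claim that, along the branch, $\sem B_\sigma$ accepts the values of the
remaining arguments $t_{m+1},t_{m+2},\dots$. At the bottom, $B$ is a sort. Going
up, the three structural rules preserve the claim, by the validity of their
premises. At \rn{app}, the valid premises say that the product is nonempty and
that $\sem{t_m}_\sigma$ lies in its domain, so Lemma \ref{l:acc} preserves the
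claim. Hence $\sem{A_i}_\rho$ accepts $\sem{\vec t\,}_\sigma$. By the same
lemma, $(i,\sem{\vec t\,}_\sigma)\in J$. Thus $\Phi(Y)$ is a family.

\emph{The fibres are small.} Fix $\bar p\in\sem{\vec p:\vec P}_\rho$, and let
$W_c:=\{\bar v\mid(\bar p,\bar v)\in\mathrm{Arg}_c(Y)\}$. The constant function
$1$ on $W_c$ has trace $\{(\bar v;\varnothing)\mid\bar v\in W_c\}$. By the first
part, this trace belongs to
$\sem{\Pi\vec v{:}\vec V_c.\,d_i\,\vec t\,}_{\rho[Y,\bar p]}$, which lies in
$\U_{\ell_i}$ by the premise for $c$. Hence $W_c\in\U_{\ell_i}$. With the other
form of the premise, the same argument gives $\mathrm{Arg}_c(Y)\in\U_{\ell_i}$,
and again $W_c\in\U_{\ell_i}$. A fibre of $\Phi(Y)_i$ with parameters $\bar p$
consists of nodes $\node{k,\bar v}$ with $\bar v\in W_{c_k}$, so it lies in
$\U_{\ell_i}$.
\end{proof}

For an ordinary context $\G$, we identify a tuple $\gamma$ of values for its
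variables with the valuation that extends $\gamma$ by $\varnothing$. In the
notation of \cite{lw}, $\sem\G:=\{\gamma\mid\gamma\models\G\}$ and
$\sem{\G\vdash t}_\gamma:=\sem t_\gamma$.

\begin{thm}[Soundness]\label{t:sound}
Every derivable judgment is valid. In particular, for ordinary judgments:
\begin{enumerate}[\upshape(1)]
\item $\sem\G$ is defined, and $\sem{\G\vdash t}_\gamma$ is defined for all $t$
and all $\gamma\in\sem\G$.
\item If $\G\vdash M:A$, then
$\sem{\G\vdash M}_\gamma\in\sem{\G\vdash A}_\gamma$ for all $\gamma\in\sem\G$.
\item If $\G\vdash M=N:A$, then
$\sem{\G\vdash M}_\gamma=\sem{\G\vdash N}_\gamma\in\sem{\G\vdash A}_\gamma$ for
all $\gamma\in\sem\G$.
\item If $\G\vdash M\prec N$, then
$\sem{\G\vdash M}_\gamma\subseteq\sem{\G\vdash N}_\gamma$ for all
$\gamma\in\sem\G$.
\end{enumerate}
\end{thm}
\begin{proof}
Item (1) holds by construction, and (2)--(4) are consequences of validity. We
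prove validity by induction on the size of the derivation. Let
$(\rho,\rho')\models\G$, with $\rho'=\rho$ unless the conclusion is a typing.
Values without a subscript are taken at $\rho$. If the last rule refers to a
block $\D\in\G$, then Lemmas \ref{l:ctx}, \ref{l:block} and \ref{l:ind} show
that its family $X$ is small and that $X=\Phi(X)$.\medskip

\noindent\emph{Contexts and atomic terms.}
The rules \rn{wf} and \rn{ind-wf} require nothing, and \rn{var} restates
$(\rho,\rho')\models\G$. The rule \rn{ax} holds because $\{0,1\}\in\U_i\in\U_j$
for $i<j$. In \rn{ind}, the values at $\rho$ and $\rho'$ coincide, since the
valuations agree on the free variables of $\D$. Smallness of $X$ gives
$X_i\in\sem{A_i}$, and $\Phi(X)\subseteq X$ gives
$\sem{\D\cdot c}\in\sem{T_c}_{\rho[X]}$.\medskip

\noindent\emph{Compound terms.}
We evaluate unprimed terms at $\rho$ and primed terms at $\rho'$. This treats
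the equality rule, where $\rho'=\rho$, together with the typing rule, where each
primed term is read as the unprimed one.\medskip

\noindent$(\Pi)$ and $(\lambda)$: The first premise gives
$\sem A=\sem{A'}_{\rho'}$. For each $a\in\sem A\cap\sem\xi$, the pair
$(\rho[a],\rho'[a])$ satisfies $\G,x:^\xi A$, so the second premise applies to
it. If the product is proper, the conclusion now follows from the definition of
$\approx$ and, for $(\lambda)$, from $\app(\lam(g),a)=g(a)$. Otherwise
$\xi=\epsilon$ and $S$ is a term. The two bodies then have equal values at every
$a\in\sem A$, so the two products, or the two traces, are equal. The product
lies in $\sem{s_3}$ by the closure properties of $\PI$. The trace lies in the
product, and it lies in $\sem\eta$ by Lemma \ref{l:constr}(1).\medskip

\noindent\rn{app}: Apply \eqref{e:app} with $a=\sem N=\sem{N'}_{\rho'}$.\medskip

\noindent\rn{let}: We have $a:=\sem t=\sem{t'}_{\rho'}\in\sem A$. So
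$(\rho[a],\rho'[a])$ satisfies $\G,x:=t:A$, and the second premise gives the
conclusion.\medskip

\noindent\rn{case}: Put $\bar p:=\sem{\vec q\,}$. By the first premise,
$\sem e=\sem{e'}_{\rho'}\in X(i,\bar p,\sem{\vec u})\cap\sem\xi$. Since
$X=\Phi(X)$, this value is a node $\node{k,\bar v}$ with
$(\bar p,\bar v)\in\mathrm{Arg}_{c_k}(X)$ and
$\sem{\vec w_{c_k}}_{\rho[\bar p,\bar v]}=\sem{\vec u}$. The entries of $\bar v$
lie in $\sem{{<}\xi}$ by Lemma \ref{l:constr}(2). Repeated use of \eqref{e:app}
on the premise for $h_k$ gives
\[
\app(\sem{h_k},\bar v)=\app(\sem{h'_k}_{\rho'},\bar v)\in
\app(\sem Q,\sem{\vec u},\node{k,\bar v})\cap\sem\eta
=\sem{Q\,\vec u\,e}\cap\sem\eta ,
\]
which is the conclusion.\medskip

\noindent\rn{fix}: We check \eqref{e:local}. Let $\nu=(i,\bar y,\bar z)$, $G$
and $H$ satisfy its left-hand side. We claim that the pair
\[
\bigl(\rho[\bar y,\bar z,G],\ \rho[\bar y,\bar z,H]\bigr)
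\]
satisfies the context of \eqref{e:guard}. For $\G$, $\vec y$ and $z$, this
follows from $\rho\models\G$, the definition of a call and
Lemma \ref{l:constr}(3). The entry $f_j:A_j^{<z}$ requires
$G(\mu)=H(\mu)\in C(\mu)$ for every call $\mu=(j,\bar y',\bar z')$ such that
$\bar z'$ meets the constraint ${<}z$. Both $\bar z$ and $\bar z'$ are nodes, so
$|\mu|<|\nu|$ by Lemma \ref{l:constr}(3), and the claim follows. The validity of
\eqref{e:guard} at this pair is the right-hand side of \eqref{e:local}.

By Lemma \ref{l:rec}, $R$ has a unique solution $F$ at $\rho$. The other
premises say that $\sem{A_i}=\sem{A'_i}_{\rho'}$, and that
$\sem{t_i}_{\rho[G]}=\sem{t'_i}_{\rho'[G]}$ for all $G\in\sem{\vec f:\vec A}$.
So $F$ is also the unique solution of $R'$ at $\rho'$, and both fixpoints denote
$F_j\in\sem{A_j}$.\medskip

\noindent\emph{Structural rules.}
Reflexivity is the case $\rho'=\rho$ of a valid typing. Symmetry and
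transitivity hold for $\approx$. The rule \rn{conv} leaves the relation
unchanged, while \rn{cum} and \rn{forget} enlarge it. For proper subjects,
validity does not depend on the type, and equality of relations is an
equivalence.\medskip

\noindent\emph{Computation rules.}
The rule $(\delta)$ restates $\rho\models\G$. In $(\beta)$ and $(\zeta)$, let
$a$ be $\sem N$ and $\sem t$ respectively. Then $a\in\sem A$, and both sides
denote $\sem M_{\rho[a]}\in\sem B_{\rho[a]}$.

In $(\iota_1)$, the argument for \rn{case} shows that the left-hand side lies in
the stated type, and that $\sem e=\app(\sem{c_k},\sem{\vec q\,},\sem{\vec a})$
is a node. With too few arguments this application would be a set of pairs. With
too many, or with arguments outside $\mathrm{Arg}_{c_k}(X)$, it would be empty.
So $\sem e=\node{k,\sem{\vec a}}$, and both sides denote
$\app(\sem{h_k},\sem{\vec a})$.

In $(\iota_2)$, the argument for \rn{fix} shows that the fixpoints denote a
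solution $F$. Both sides therefore denote $\app(F_j,\sem{\vec a})$, which lies
in the stated type by \eqref{e:app}.\medskip

\noindent\emph{Cumulativity.}
By Lemma \ref{l:acc}, we have
$\{0,1\}\sqsubseteq\U_0\sqsubseteq\U_1\sqsubseteq\cdots$. Transitivity,
weakening and replacement by an equal term preserve $\sqsubseteq$. Finally,
suppose that $B_a\sqsubseteq B'_a$ for all $a\in A$. Then
$\varnothing\in\PI_{a\in A}B_a\subseteq\PI_{a\in A}B'_a$, and the two products
accept the same sequences by Lemma \ref{l:acc}.
\end{proof}

\begin{thm}[Consistency]
No term has type $\Pi x{:}\Prop.\,x$ in the empty context, or in a context
consisting only of blocks.
\end{thm}
\begin{proof}
Every valuation satisfies such a context, and $\PI_{a\in\{0,1\}}\,a$ is empty.
Apply Theorem \ref{t:sound}.
\end{proof}

\section{Conclusion}
The soundness of the model of \cite{lw} comes down to two arguments by rank,
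Lemmas \ref{l:ind} and \ref{l:rec}, and one induction on derivations. Mutual and
nested recursion, recursive calls on deep subterms, and blocks whose types lie
in different universes need no separate treatment. Confluence, subject reduction
and normalization play no part.

The proof does rely on equality and the guard being typed judgments. To extend
it to untyped conversion, or to a guard that only inspects the syntax of the
body, one would need a further argument relating those systems to the present
one. We do not address that question here.

\end{document}
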